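\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}_{1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{K\"ahler-Einstein metrics, canonical point processes and the mean energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman proved that the canonical random point processes on a variety of
positive Kodaira dimension converge to the measure of Song-Tian and Tsuji,
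and that on a variety of general type they obey a large deviation principle
governed by the K-energy. We give a short proof of these theorems. The
submean inequality on orbifolds of large dimension, on which the original
proof rests, is replaced by ordinary mollification in one variable at a time.
This shows that the mean energy of independent random points tends to the
pluricomplex energy, as Berman had conjectured. The lower large deviation
bound then follows from Jensen's inequality. Since the reference measure may
have any integrable density, no asymptotics of Hodge metrics are needed to
pass to positive Kodaira dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Aubin and Yau, a projective manifold with ample canonical
bundle carries a unique K\"ahler metric with $\Ric\omega=-\omega$. This metric
has a singular counterpart on every variety of general type \cite{begz}. It
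survives, in the form of a canonical measure, on every variety of positive
Kodaira dimension \cite{s-t,ts}. All these objects are defined by non-linear
differential equations. Berman \cite{be1,be2} discovered that they can also be
obtained by sampling many points from an explicit distribution built out of
pluricanonical forms.

The hard step in his proof is the lower bound in a large deviation principle
(LDP). It rests on a submean inequality on the Riemannian orbifolds
$X^{N}/S_{N}$ with constants that are subexponential in $N$. That inequality
is proved in \cite{be2} by adapting an argument of Li-Schoen to quotients and
following the dimension through the Cheng-Yau gradient estimate. We know of no
other proof of the LDP in the literature. The proof given here uses no
analysis in large dimensions. It starts, as Berman's does, from the
zero-temperature asymptotics of Berman-Boucksom \cite{b-b}, and it reaches
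positive temperature by a convolution, the law of large numbers and Jensen's
inequality.

\subsection{The canonical point processes and their limits}

Let $X$ be a complex projective manifold of dimension $n$ (a singular variety
is replaced by a resolution). Choose a basis $s_{1},\dots,s_{N}$ of
$H^{0}(X,kK_{X})$, where $N=N_{k}$, and put
$\det S^{(k)}(x_{1},\dots,x_{N}):=\det(s_{i}(x_{j}))$. This is a
$k$-canonical form on $X^{N}$, so $|\det S^{(k)}|^{2/k}$ is a measure.
Dividing by its mass gives a probability measure
\[
\mu^{(N)}:=\frac{1}{Z_{N}}\,|\det S^{(k)}|^{2/k}
\]
which does not depend on the basis. It is called the \emph{canonical point
process}. Its \emph{empirical measure} is the random element
$\delta_{N}:=N^{-1}\sum_{i}\delta_{x_{i}}$ of the space $\cM(X)$ of
probability measures on $X$, which carries the weak topology. Limits are taken
as $k\to\infty$.

\subsubsection{Varieties of general type}

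\begin{thm}[Berman \cite{be1}]\label{thm:gen}
Let $X$ be of general type and let $V$ be the volume of $K_{X}$. The laws of
$\delta_{N}$ satisfy an LDP with speed $N$. The rate functional $I$ vanishes
only at the normalized volume form $dV_{KE}$ of the K\"ahler-Einstein metric
$\omega_{KE}$, and $\omega\mapsto I(\omega^{n}/V)$ is Mabuchi's K-energy. In
particular, $\delta_{N}\to dV_{KE}$ in probability.
\end{thm}

The proof also covers klt pairs of log general type and, more generally, any
big line bundle at any positive temperature (Theorem \ref{thm:ldp}).

\subsubsection{Varieties of positive Kodaira dimension}

In this case $k$ is taken sufficiently divisible, as in
\cite[Section 5.2]{be1}.

\begin{thm}[Berman \cite{be1}]\label{thm:kod}
If $X$ has positive Kodaira dimension, then $\delta_{N}$ converges in
probability to the canonical measure $\mu_{X}$ of Song-Tian and Tsuji.
\end{thm}

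Here too our proof yields an LDP on $\cM(X)$. The two theorems have the
following consequence for the first marginal $\nu_{k}$ of $\mu^{(N)}$ and the
curvature $\omega_{k}:=dd^{c}\log\nu_{k}$ of the metric that $\nu_{k}$ defines
on $K_{X}$.

\begin{cor}[Berman \cite{be1}]\label{cor:curr}
If $X$ is of general type, then $\nu_{k}\to dV_{KE}$ and
$\omega_{k}\to\omega_{KE}$ weakly. If $X$ has positive Kodaira dimension, then
$\nu_{k}\to\mu_{X}$ and $\omega_{k}\to dd^{c}\log\mu_{X}$. On a Zariski open
set the latter current is the pull-back of the canonical metric on the base of
the Iitaka fibration.
\end{cor}

\subsection{The mean energy}

Now let $L$ be any big line bundle, with a continuous metric, on a projective
manifold $Y$. Form $\det S^{(k)}$ from a basis of $H^{0}(Y,kL)$, scaled so
that $\sup\|\det S^{(k)}\|=1$, and define the \emph{Hamiltonian}
\begin{equation}\label{eq:H}
H=H^{(N)}:=-\frac{1}{k}\log\|\det S^{(k)}\|^{2}:\quad Y^{N}\to[0,\infty].
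\end{equation}
Let $E$ denote the pluricomplex energy, recalled in Section \ref{sec:setup}.
Everything above will be deduced from the following statement about
\emph{independent} points.

\begin{thm}\label{thm:mean}
If $\mu\in\cM(Y)$ has bounded density with respect to a volume form, then
\[
\lim_{k\to\infty}\frac{1}{N}\int_{Y^{N}}H\,d\mu^{\otimes N}=E(\mu).
\]
\end{thm}

This was conjectured for volume forms in \cite[Section 6]{be1}. The existence
of the limit is recorded as open in \cite{be3}, and the formula is derived
from a hypothesis on the zeros of partition functions in
\cite[Section 3]{be4}. We have not seen an unconditional proof elsewhere.

\subsubsection*{Organization}

Section \ref{sec:outline} explains the argument and its sources. Section
\ref{sec:setup} states the results from pluripotential theory that we quote.
Section \ref{sec:ldp} contains the proofs of Theorem \ref{thm:mean} and of the
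general LDP. The geometric statements are deduced in Section \ref{sec:can}.

\section{\label{sec:outline}The idea of the proof and relations to earlier work}

\subsection{The two bounds in the LDP}

The upper bound only requires the asymptotics of the minimum of
$H+\sum_{i}u(x_{i})$ for continuous $u$, and there we follow \cite{be1}. For
the lower bound one has good \emph{individual} configurations: weighted Fekete
points whose empirical measure is near $\mu$ and whose energy per particle is
asymptotically at most $E(\mu)$. The problem is to show that \emph{typical}
configurations are almost as good, although $H$ is singular.

Mollify $-H$ at a small fixed scale in each of its $N$ variables, and add a
small constant each time. Since $-H$ is quasi-plurisubharmonic in each
variable, every step increases the function pointwise and changes its mean
very little. The resulting function is symmetric, and it is Lipschitz in each
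variable with a constant independent of $N$. After division by $N$ it is
therefore a Lipschitz function of the empirical measure. So it takes nearly
the same value at the Fekete points and at a typical sample from $\mu$. This
gives Theorem \ref{thm:mean}.

\subsection{Relations to statistical mechanics}

Deducing limit theorems from the mean energy is the method of Messer-Spohn
\cite{m-s}. It was developed into a criterion for an LDP in \cite{be3,g-z1},
and we include the short argument for the case at hand. Smearing out point
charges to compare energies goes back to Onsager \cite{on}. Equicontinuous
Hamiltonians in Monge-Amp\`ere theory were treated in \cite{be5,hu}. The
Wasserstein distance between configurations already appears in \cite{be2}, and
the one-variable submean inequality is used at zero temperature in
\cite{b-b,be2}.

Lemma \ref{lem:fekete} is one half of the Gamma-convergence of $H/N$ shown in
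\cite{be2}. We reprove it by combining the equidistribution argument of
\cite{b-b-w} with a quadratic penalization in finite dimensions. The
description of the minimizer of the free energy, and its relation to the
K-energy, come from \cite{be6}. Berman's approach has recently been extended
to coupled K\"ahler-Einstein metrics by Aoi-Nakamura \cite{a-n}, assuming a
conjecture on Fekete points.

The new ingredient is Proposition \ref{prop:key}, which bounds the mean of $H$
by its value at a single configuration.

\section{\label{sec:setup}Analytic setup}

\subsection{Notation}

Let $Y$ be a connected projective manifold with a Riemannian metric and a
volume form $dV$ of mass one. Let $L$ be a big $\Q$-line bundle on $Y$, of
volume $V$. The integer $k$ runs through the large multiples of a fixed
$k_{0}$ such that $k_{0}L$ is a line bundle. Fix a continuous metric on $L$,
given locally by $\|s\|^{2}=|s|^{2}e^{-\phi_{0}}$, and put
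$\theta:=dd^{c}\phi_{0}$, where $dd^{c}=\frac{i}{2\pi}\partial\bar{\partial}$.
Define $H$ by \eqref{eq:H}. We write $\langle u,\mu\rangle:=\int u\,d\mu$.

The space $PSH(Y,\theta)$ consists of the functions
$\varphi\not\equiv-\infty$ such that $\phi_{0}+\varphi$ is locally
plurisubharmonic (psh). Whether or not $L$ is big, those with
$\sup\varphi=0$ form a compact subset of $L^{1}$ \cite{g-z}. In particular
\begin{equation}\label{eq:L1}
\int_{Y}|\varphi-\sup\varphi|\,dV\leq C_{0}
\qquad\text{for all }\varphi\in PSH(Y,\theta).
\end{equation}
The function $-H$ is symmetric and integrable. In each variable it is
$\theta$-psh or identically $-\infty$.

\subsection{Preliminaries on pluripotential theory}

\subsubsection{The Monge-Amp\`ere operator and the energy}

We use the notions of \cite{begz,bbgz}. Let $MA(\varphi)$ be the
non-pluripolar measure $(\theta+dd^{c}\varphi)^{\dim Y}/V$. For
$u\in C^{0}(Y)$ let $Pu$ be the largest $\theta$-psh function below $u$. Let
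$\cE$ be the primitive of $MA$ with $\cE(P0)=0$. It is increasing and concave,
and $\cE(\varphi+c)=\cE(\varphi)+c$ for constants $c$. The set
$\cE^{1}:=\{\cE>-\infty\}$ contains every $Pu$. The \emph{pluricomplex energy}
of $\mu\in\cM(Y)$ is
\begin{equation}\label{eq:E}
E(\mu):=\sup_{\varphi\in\cE^{1}}
\bigl(\cE(\varphi)-\langle\varphi,\mu\rangle\bigr).
\end{equation}
One may restrict the supremum to $\sup\varphi=0$, and then
$\cE(\varphi)\leq0$. So by \eqref{eq:L1}, $E(\mu)<\infty$ when $\mu$ has
bounded density.

We quote two further facts. They serve only to identify the minimizer and the
K-energy.
\begin{itemize}
\item If $\varphi\in\cE^{1}$, then $MA(\varphi)$ has mass one and, by the
concavity of $\cE$ \cite{bbgz},
\begin{equation}\label{eq:EMA}
E(MA(\varphi))=\cE(\varphi)-\langle\varphi,MA(\varphi)\rangle.
\end{equation}
\item If $\beta>0$ and $\nu\ll dV$ is a finite non-zero measure, then
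\begin{equation}\label{eq:MA}
MA(\varphi)=e^{\beta\varphi}\nu
\end{equation}
has a unique solution in $\cE^{1}$. See \cite[Section 6]{begz} for volume
forms and \cite[Theorem 4.23]{ddl} in general.
\end{itemize}

\subsubsection{Asymptotics at zero temperature}

For $u\in C^{0}(Y)$ set
\[
\cF_{N}(u):=\frac{1}{N}\min_{Y^{N}}\Bigl(H+\sum_{i}u(x_{i})\Bigr),
\qquad\cF(u):=\cE(Pu).
\]
Both functionals vanish at $0$ and are $1$-Lipschitz for the sup-norm.

\begin{thm}[{Berman-Boucksom \cite[Corollary A, Theorem B]{b-b}}]\label{thm:bb}
For all $u,g\in C^{0}(Y)$ we have $\cF_{N}(u)\to\cF(u)$, and the function
$t\mapsto\cF(u+tg)$ is differentiable on $\R$.
\end{thm}

The functionals $E$ and $\cF$ are related by
\begin{equation}\label{eq:leg}
E(\mu)=\sup_{u\in C^{0}(Y)}\bigl(\cF(u)-\langle u,\mu\rangle\bigr).
\end{equation}
Indeed, $\geq$ holds because $Pu\leq u$. Conversely, given
$\varphi\in\cE^{1}$, take continuous functions $u_{j}$ decreasing to
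$\varphi$. Then $Pu_{j}\geq\varphi$, so $\cF(u_{j})\geq\cE(\varphi)$, while
$\langle u_{j},\mu\rangle\to\langle\varphi,\mu\rangle$.

\section{\label{sec:ldp}The mean energy and the LDP at positive temperature}

\subsection{Probabilistic preliminaries}

Let $X$ be a compact metric space, so that $\cM(X)$ is compact. Finite
measures $\Gamma_{N}$ on $\cM(X)$ satisfy an \emph{LDP} with speed $r_{N}$ and
lower semi-continuous rate functional $I$ if
\[
\limsup\frac{1}{r_{N}}\log\Gamma_{N}(K)\leq-\inf_{K}I,\qquad
\liminf\frac{1}{r_{N}}\log\Gamma_{N}(G)\geq-\inf_{G}I
\]
for all closed sets $K$ and open sets $G$. By the contraction principle, an
LDP can be pushed forward under a continuous map \cite[Theorem 4.2.1]{d-z}.

The \emph{entropy} relative to a finite measure $\mu_{0}$ is
$D_{\mu_{0}}(\mu):=\int\log\rho\,d\mu$ if $\mu=\rho\mu_{0}$, and $+\infty$ if
$\mu$ has no density. By \cite[Lemma 6.2.13]{d-z},
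\begin{equation}\label{eq:D}
D_{\mu_{0}}(\mu)=\sup_{v\in C^{0}(X)}
\Bigl(\langle v,\mu\rangle-\log\int e^{v}d\mu_{0}\Bigr).
\end{equation}

The $L^{1}$-Wasserstein distance $W$ metrizes the weak topology, and
Birkhoff's theorem on doubly stochastic matrices gives (see \cite{vi})
\begin{equation}\label{eq:W}
W(\delta_{N}(x),\delta_{N}(y))
=\min_{\pi\in S_{N}}\frac{1}{N}\sum_{i}d(x_{i},y_{\pi(i)}).
\end{equation}
Finally, the law of large numbers says that $\delta_{N}\to\mu$ in probability
under $\mu^{\otimes N}$. As $W$ is bounded, this means that
$\int W(\mu,\delta_{N})\,d\mu^{\otimes N}\to0$.

\subsection{Mollification and the mean energy}

\begin{lem}\label{lem:T}
For every $\epsilon>0$ there are a constant $A$ and an operator
$T\varphi(x)=\int p(x,y)\varphi(y)\,dV(y)$, with $p\geq0$ smooth and $T1=1$,
such that for all $\varphi\in PSH(Y,\theta)$:
\begin{enumerate}
\item[(i)] $\varphi\leq T\varphi+\epsilon$;
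\item[(ii)] $\int(T\varphi+\epsilon-\varphi)\,dV\leq2\epsilon$;
\item[(iii)] $T\varphi$ is $A$-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
Take a finite partition of unity $(\chi_{a})$ subordinate to coordinate charts
on which $L$ is trivial, and a radial mollifier $\rho_{t}$ supported in the
ball of small radius $t$. Put
$T\varphi:=\sum_{a}\chi_{a}\cdot(\varphi*\rho_{t})$, each convolution being
taken in its own chart. Since $T1=1$, we may assume that $\sup\varphi=0$, so
that $\|\varphi\|_{L^{1}}\leq C_{0}$.

The submean inequality gives
$\phi_{0}+\varphi\leq(\phi_{0}+\varphi)*\rho_{t}$. As $\phi_{0}$ is
continuous, (i) holds for all small $t$, independently of $\varphi$. If
$v_{a}$ is the density of $dV$ in chart $a$, then
$\int T\varphi\,dV=\int\varphi\,q_{t}\,dV$, where
$q_{t}:=\sum_{a}((\chi_{a}v_{a})*\rho_{t})/v_{a}$ tends uniformly to $1$ as
$t\to0$. So (ii) holds once $C_{0}\sup|q_{t}-1|\leq\epsilon$. With $t$ now
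fixed, (iii) holds with $A:=C_{0}\sup|\nabla_{x}p|$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\epsilon$ and $A$ be as in Lemma \ref{lem:T}, and let $\mu\in\cM(Y)$
satisfy $\mu\leq M\,dV$. Then for every $x\in Y^{N}$
\[
\frac{1}{N}\int H\,d\mu^{\otimes N}\leq\frac{1}{N}H(x)+2M\epsilon
+A\int W(\delta_{N}(x),\delta_{N}(y))\,d\mu^{\otimes N}(y).
\]
\end{prop}

\begin{proof}
Let $T_{i}$ denote $T$ acting in the $i$-th variable, and define
\[
\Phi_{0}:=-H,\qquad\Phi_{i}:=T_{i}\Phi_{i-1}+\epsilon\quad(1\leq i\leq N).
\]
Since $H$ is integrable and $p$ is bounded, every $\Phi_{i}$ is integrable and
$\Phi_{N}$ is finite everywhere. As a function of the $i$-th variable,
$\Phi_{i-1}$ is a constant plus an average of non-positive $\theta$-psh
functions. Hence it is $\theta$-psh or identically $-\infty$. So (i) gives
$\Phi_{i}\geq\Phi_{i-1}$. Integrating first in the $i$-th variable and using
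$\mu\leq M\,dV$, we get from (ii) that
$\int(\Phi_{i}-\Phi_{i-1})\,d\mu^{\otimes N}\leq2M\epsilon$. Summing over $i$,
\begin{equation}\label{eq:sand}
-H\leq\Phi_{N},\qquad
\int\Phi_{N}\,d\mu^{\otimes N}\leq-\int H\,d\mu^{\otimes N}+2MN\epsilon.
\end{equation}
The function $\Phi_{N}=N\epsilon-T_{1}\cdots T_{N}H$ is symmetric. By (iii) it
is $A$-Lipschitz in the last variable, hence in each variable. By
\eqref{eq:W}, for all $y\in Y^{N}$,
\[
-H(x)\leq\Phi_{N}(x)\leq\Phi_{N}(y)+AN\,W(\delta_{N}(x),\delta_{N}(y)).
\]
Integrate in $y$ and apply \eqref{eq:sand}.
\end{proof}

It remains to choose the configuration $x$.

\begin{lem}\label{lem:fekete}
Suppose that $E(\mu)<\infty$, and let $U$ be a neighborhood of $\mu$ in
$\cM(Y)$. There are $x^{(N)}\in Y^{N}$ such that $\delta_{N}(x^{(N)})\in U$
for large $k$ and $\lim H(x^{(N)})/N\leq E(\mu)$.
\end{lem}

\begin{proof}
Choose $g_{1},\dots,g_{r}\in C^{0}(Y)$ with $\langle g_{j},\mu\rangle=0$ such
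that $U$ contains every $\nu$ with $\max_{j}|\langle g_{j},\nu\rangle|<1$. Put
$u_{a}:=\sum_{j}a_{j}g_{j}$ for $a\in\R^{r}$, and fix $c>0$ with
$4cE(\mu)<1$. By \eqref{eq:leg} we have $\cF(u_{a})\leq E(\mu)$. So
$\cF(u_{a})-c|a|^{2}$ attains its maximum at some point $a$, which we fix.
Comparison with the origin gives $c|a|^{2}\leq E(\mu)$, whence $|2ca|<1$. At
the maximum, $\partial\cF(u_{a})/\partial a_{j}=2ca_{j}$.

Let $x^{(N)}$ realize the minimum defining $\cF_{N}(u_{a})$, and write
$\delta_{N}$ for its empirical measure. For all $t\in\R$,
\[
\cF_{N}(u_{a}+tg_{j})\leq\cF_{N}(u_{a})+t\langle g_{j},\delta_{N}\rangle.
\]
Let $k\to\infty$, and then let $t\to0$ from either side. Theorem \ref{thm:bb}
gives $\langle g_{j},\delta_{N}\rangle\to2ca_{j}$. Thus $\delta_{N}\in U$ for
large $k$, and
\[
\frac{1}{N}H(x^{(N)})=\cF_{N}(u_{a})-\langle u_{a},\delta_{N}\rangle
\longrightarrow\cF(u_{a})-2c|a|^{2}\leq E(\mu).\qedhere
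\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $\mu\leq M\,dV$. Apply Proposition \ref{prop:key} to the configurations of
Lemma \ref{lem:fekete}, with $U$ the $W$-ball of radius $\eta$ about $\mu$.
The triangle inequality and the law of large numbers give
\[
\limsup\frac{1}{N}\int H\,d\mu^{\otimes N}\leq E(\mu)+2M\epsilon+A\eta.
\]
Let $\eta\to0$ and then $\epsilon\to0$. In the other direction,
$N^{-1}\int H\,d\mu^{\otimes N}\geq\cF_{N}(u)-\langle u,\mu\rangle$ for every
$u\in C^{0}(Y)$, so the lower limit is at least $E(\mu)$ by \eqref{eq:leg}.
\end{proof}

\subsection{Large deviations for a big line bundle}

To cover the Iitaka fibration at the same time, we let the particles live on a
compact metric space $X$ with a continuous map $f:X\to Y$. The main case is
$X=Y$ and $f=\mathrm{id}$. We write $H$ also for its pull-back to $X^{N}$.
Given $\beta>0$ and a finite non-zero measure $\mu_{0}$ on $X$, set
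\[
\Gamma_{N}:=(\delta_{N})_{*}\bigl(e^{-\beta H}\mu_{0}^{\otimes N}\bigr),\qquad
F_{\beta}(\mu):=E(f_{*}\mu)+\frac{1}{\beta}D_{\mu_{0}}(\mu).
\]
Let $Z_{N,\beta}$ be the mass of $\Gamma_{N}$. The \emph{Gibbs measure} is
$e^{-\beta H}\mu_{0}^{\otimes N}/Z_{N,\beta}$.

\begin{thm}\label{thm:ldp}
Assume that $f_{*}\mu_{0}\ll dV$. Then:
\begin{itemize}
\item The measures $\Gamma_{N}$ satisfy an LDP with speed $\beta N$ and rate
functional $F_{\beta}$.
\item The only minimizer of $F_{\beta}$ is
$\mu_{\beta}:=e^{\beta\varphi_{\beta}\circ f}\mu_{0}$, where $\varphi_{\beta}$
solves \eqref{eq:MA} with $\nu=f_{*}\mu_{0}$.
\item We have $-(\beta N)^{-1}\log Z_{N,\beta}\to F_{\beta}(\mu_{\beta})$.
Under the Gibbs measures the laws of $\delta_{N}$ satisfy an LDP with speed
$\beta N$ and rate functional $F_{\beta}-F_{\beta}(\mu_{\beta})$, and
$\delta_{N}\to\mu_{\beta}$ in probability.
\end{itemize}
\end{thm}

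\begin{proof}
\emph{The upper bound.} For $u\in C^{0}(Y)$ and $v\in C^{0}(X)$ consider the
continuous function
\[
\ell(\mu):=\beta\bigl(\cF(u)-\langle u,f_{*}\mu\rangle\bigr)
+\langle v,\mu\rangle-\log\int e^{v}d\mu_{0}.
\]
By \eqref{eq:leg} and \eqref{eq:D}, $\beta F_{\beta}$ is the supremum of these
functions, so it is lower semi-continuous. Since
$H+\sum_{i}u(f(x_{i}))\geq N\cF_{N}(u)$,
\[
\int e^{N\ell}\,d\Gamma_{N}\leq e^{\beta N(\cF(u)-\cF_{N}(u))}=e^{o(N)}.
\]
Hence $\Gamma_{N}(\ell>c)\leq e^{-Nc+o(N)}$ for every $c\in\R$. A closed set
on which $\beta F_{\beta}>c$ is covered by finitely many of the open sets
$\{\ell>c\}$, and the upper bound follows.

\emph{The lower bound for bounded densities.} Let $G$ be open, and let
$\mu=\rho\mu_{0}\in G$ satisfy $F_{\beta}(\mu)<\infty$. Then
$\log\rho\in L^{1}(\mu)$, because $\rho\log\rho\geq-1$ and $\mu_{0}$ is
finite. We must prove that
\begin{equation}\label{eq:low}
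\liminf\frac{1}{N}\log\Gamma_{N}(G)\geq-\beta F_{\beta}(\mu).
\end{equation}
Suppose first that $f_{*}\mu$ has bounded density with respect to $dV$. Put
$G_{N}:=\delta_{N}^{-1}(G)$ and $p_{N}:=\mu^{\otimes N}(G_{N})$. By the law of
large numbers $p_{N}\to1$. We have
\[
\Gamma_{N}(G)\geq\int_{G_{N}}e^{-\beta H-\sum_{i}\log\rho(x_{i})}
\,d\mu^{\otimes N}.
\]
Jensen's inequality, the symmetry of $G_{N}$ and the bound $H\geq0$ give
\[
\frac{1}{N}\log\Gamma_{N}(G)\geq\frac{\log p_{N}}{N}
-\frac{1}{p_{N}}\Bigl(\frac{\beta}{N}\int_{X^{N}}H\,d\mu^{\otimes N}
+\int_{G_{N}}\log\rho(x_{1})\,d\mu^{\otimes N}\Bigr).
\]
The first term in the bracket tends to $\beta E(f_{*}\mu)$ by Theorem
\ref{thm:mean}. The second tends to $D_{\mu_{0}}(\mu)$, since
$\log\rho\in L^{1}(\mu)$ and $p_{N}\to1$. This proves \eqref{eq:low}.

\emph{The lower bound in general.} Write $f_{*}\mu=h\,dV$, and put
$X_{j}:=\{h\circ f\leq j\}$ and $\epsilon_{j}:=1-\mu(X_{j})\to0$. Let $\mu'$
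be the normalized restriction of $\mu$ to one fixed $X_{j_{0}}$ of positive
measure, and set
\[
\mu_{j}:=1_{X_{j}}\mu+\epsilon_{j}\mu'\in\cM(X).
\]
Each $f_{*}\mu_{j}$ has bounded density. Also $\mu_{j}=w_{j}\mu$, where the
$w_{j}$ are uniformly bounded and tend to $1$ almost everywhere. By dominated
convergence $\mu_{j}\to\mu$ and
\[
D_{\mu_{0}}(\mu_{j})=\int w_{j}(\log w_{j}+\log\rho)\,d\mu
\longrightarrow D_{\mu_{0}}(\mu).
\]
Moreover $f_{*}\mu_{j}\leq f_{*}\mu+C\epsilon_{j}\,dV$ for a constant $C$.
Taking $\sup\varphi=0$ in \eqref{eq:E} and using \eqref{eq:L1}, we get
$E(f_{*}\mu_{j})\leq E(f_{*}\mu)+CC_{0}\epsilon_{j}$. Now apply \eqref{eq:low}
to $\mu_{j}$, which lies in $G$ for large $j$, and let $j\to\infty$.

\emph{The minimizer.} Suppose that $F_{\beta}(\mu)<\infty$. Testing
\eqref{eq:E} with $\varphi_{\beta}$ shows that
$\varphi_{\beta}\in L^{1}(f_{*}\mu)$ and that
\[
F_{\beta}(\mu)\geq\cE(\varphi_{\beta})-\langle\varphi_{\beta},f_{*}\mu\rangle
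+\frac{1}{\beta}D_{\mu_{0}}(\mu)
=\cE(\varphi_{\beta})+\frac{1}{\beta}D_{\mu_{\beta}}(\mu).
\]
The last entropy is positive unless $\mu=\mu_{\beta}$. On the other hand
$f_{*}\mu_{\beta}=MA(\varphi_{\beta})$, and this measure integrates
$\varphi_{\beta}$ because $\varphi_{\beta}e^{\beta\varphi_{\beta}}$ is
bounded. So \eqref{eq:EMA} gives $F_{\beta}(\mu_{\beta})=\cE(\varphi_{\beta})$.

\emph{Normalization.} The LDP applied to all of $\cM(X)$ gives the asymptotics
of $Z_{N,\beta}$, and hence the LDP for $\Gamma_{N}/Z_{N,\beta}$. Its rate
functional has a positive infimum on each closed set not containing
$\mu_{\beta}$, which gives the convergence in probability.
\end{proof}

\begin{rem}
In \cite{be1} the theorem is stated for $X=Y$ and
$\mu_{0}=e^{\psi_{+}-\psi_{-}}dV$, with $\psi_{\pm}$ quasi-psh, and
$\det S^{(k)}$ comes from a basis that is orthonormal in $L^{2}(\mu_{0})$. The
scaling of $\det S^{(k)}$ does not affect the Gibbs measure. Nor does this
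choice affect the other assertions, as long as the density of $\mu_{0}$ is
positive almost everywhere.

To see this, note that for $\epsilon>0$ and large $k$, all sections of $kL$
satisfy $\sup\|s\|^{2}\leq e^{k\epsilon}\int\|s\|^{2}d\mu_{0}$. Otherwise
there would be functions $\varphi_{k}=k^{-1}\log\|s_{k}\|^{2}$ with
$\sup\varphi_{k}=0$ and $\int e^{k(\varphi_{k}+\epsilon)}d\mu_{0}\leq1$. A
subsequence would converge almost everywhere to a $\theta$-psh $\varphi$ with
$\sup\varphi=0$, contradicting Fatou's lemma on the set
$\{\varphi>-\epsilon\}$, which has positive measure. Apply this inequality in
each variable. For an orthonormal basis
$\int\|\det S^{(k)}\|^{2}d\mu_{0}^{\otimes N}=N!$, so
$\log\sup\|\det S^{(k)}\|^{2}=o(kN)$. Thus $H$ changes only by a constant of
size $o(N)$.

The projectivity of $Y$ is no restriction either. A compact complex manifold
with a big line bundle has a projective modification, which has the same
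sections, psh metrics and absolutely continuous measures. One applies the
theorem there and pushes forward.
\end{rem}

\section{\label{sec:can}Canonical point processes on log pairs and on varieties of positive Kodaira dimension}

\subsection{\label{sub:klt}Varieties and klt pairs of general type}

Let $D$ be a $\Q$-divisor on the projective manifold $X$, with simple normal
crossings and coefficients less than $1$, such that $L:=K_{X}+D$ is big. The
canonical process of $(X,D)$ is the normalization of
$|\det S^{(k)}|^{2/k}\prod_{i}|s_{D}(x_{i})|^{-2}$. Here $\det S^{(k)}$ comes
from $H^{0}(X,kL)$ and $s_{D}$ is the multivalued section with divisor $D$. We
prove Theorem \ref{thm:gen} for such pairs; the statement in the introduction
is the case $D=0$.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
A smooth metric on $L$ defines the finite measure
$\mu_{0}:=e^{\phi_{0}}|s_{D}|^{-2}\,i^{n^{2}}dz\wedge d\bar{z}$. The canonical
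process is the Gibbs measure for $\mu_{0}$ with $f=\mathrm{id}$ and $\beta=1$,
so Theorem \ref{thm:ldp} applies. The equation
$MA(\varphi)=e^{\varphi}\mu_{0}$ is the one that defines the K\"ahler-Einstein
metric $\omega_{KE}=\theta+dd^{c}\varphi$ \cite{begz,bbgz}. The minimizer is
therefore $dV_{KE}$.

By \eqref{eq:EMA}, for $\omega=\theta+dd^{c}\varphi$ of finite energy,
\[
F_{1}(\omega^{n}/V)=\cE(\varphi)-\langle\varphi,MA(\varphi)\rangle
+D_{\mu_{0}}(MA(\varphi)).
\]
This is the Chen-Tian formula for the K-energy, which serves as its definition
in the singular and logarithmic settings (compare \cite{be6}). For $D=0$ and a
path of K\"ahler metrics we recover Mabuchi's definition by differentiating
and integrating by parts:
\[
\frac{d}{dt}F_{1}
=\int\Bigl(\log\frac{MA(\varphi)}{\mu_{0}}-\varphi\Bigr)\frac{d}{dt}MA(\varphi)
=-\frac{n}{V}\int\dot{\varphi}\,(\Ric\omega+\omega)\wedge\omega^{n-1}.\qedhere
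\]
\end{proof}

\subsection{Varieties of positive Kodaira dimension}

\subsubsection{The canonical measure}

Let $X$ have Kodaira dimension $\kappa>0$, and fix a non-zero
$\sigma\in H^{0}(X,bK_{X})$. The definition of $\mu_{X}$ starts from the
following result of Iitaka and Fujino-Mori
\cite[Proposition 2.2, Theorem 4.5]{f-m}. The Iitaka fibration has a model
$f_{B}:X\dashrightarrow B$, with $B$ a projective manifold of dimension
$\kappa$ carrying a big $\Q$-divisor $L_{B}$, such that for sufficiently
divisible $k$
\begin{equation}\label{eq:fm}
H^{0}(X,kK_{X})=\{(g\circ f_{B})\,\sigma^{k/b}:\ g\in\C(B),\ 
\dv(g)+kL_{B}\geq0\}.
\end{equation}
Here $L_{B}$ is the representative determined by $\sigma$ of the class denoted
$K_{B}+L_{X/B}$ in \cite{be1}.

For a big $\Q$-divisor $L$ with local equation $s_{L}$, call $\psi$ an
\emph{$L$-potential} if $\psi+\log|s_{L}|^{2}$ is locally psh. Such a $\psi$
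is the weight of a positively curved metric on $L$ in the trivialization
$s_{L}$. We write $MA(\psi)$ for the Monge-Amp\`ere measure of that metric.
The measure of Song-Tian and Tsuji \cite{s-t,ts} is
\begin{equation}\label{eq:muX}
\mu_{X}:=e^{\psi_{B}\circ f_{B}}|\sigma|^{2/b},
\end{equation}
where $\psi_{B}$ is the $L_{B}$-potential solving
\begin{equation}\label{eq:stt}
MA(\psi)=e^{\psi}\,(f_{B})_{*}|\sigma|^{2/b},\qquad\int_{B}MA(\psi)=1.
\end{equation}
The canonical metric on the base is $dd^{c}\psi_{B}$, away from the support of
$L_{B}$. This is the definition in \cite[Section 5.2]{be1}, written in the
trivialization given by $\sigma$. Indeed, the local density of
$(f_{B})_{*}|\sigma|^{2/b}$ is the Hodge metric $e^{-\phi_{H}}$, and the
conditional measures of $|\sigma|^{2/b}$ are the normalized Calabi-Yau
measures of the fibers.

Equation \eqref{eq:stt} has at most one solution. For two solutions, the
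comparison principle \cite[Corollary 2.3]{begz} gives
$\int_{\{\psi<\psi'\}}MA(\psi')\leq\int_{\{\psi<\psi'\}}MA(\psi)$. This forces
$\psi\geq\psi'$ almost everywhere, and equality follows by symmetry.

\subsubsection{Convergence of the point processes}

We first pass to a model on which the reference measure is visibly finite.

\begin{lem}\label{lem:model}
There are projective birational morphisms $\pi:X'\to X$ and $\tau:Y\to B$,
with $X'$ normal and $Y$ smooth, a morphism $f:X'\to Y$ lifting $f_{B}$, and a
$\Q$-divisor $L$ on $Y$ such that
\[
L\leq\tau^{*}L_{B},\qquad f^{*}L\leq\Delta:=\pi^{*}\dv(\sigma)/b,
\]
and \eqref{eq:fm} holds with $(Y,L)$ in place of $(B,L_{B})$.
\end{lem}

\begin{proof}
By the flattening theorem \cite{r-g}, the main component of the graph of
$f_{B}$ becomes flat after base change to some birational model $Y$ of $B$,
which we may take smooth. Let $X'$ be the normalization of that component.
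Then $f$ is equidimensional, so each prime divisor $Q$ of $X'$ maps onto $Y$
or onto a prime divisor $R$ of $Y$. As $\Delta\geq0$, the condition
$f^{*}L\leq\Delta$ says exactly that
\[
\ord_{R}L\leq\min_{f(Q)=R}\frac{\ord_{Q}\Delta}{\ord_{Q}f^{*}R}
\quad\text{for all }R.
\]
The right side is rational, and it vanishes for all but finitely many $R$.
Hence there is a largest $\Q$-divisor $L$ satisfying the two inequalities of
the lemma. If $g\neq0$ is as in \eqref{eq:fm}, then $-\dv(g)/k$ satisfies both
inequalities, so $\dv(g)+kL\geq0$ on $Y$. The converse follows from
$L\leq\tau^{*}L_{B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kod}]
The divisors $L$ and $L_{B}$ have the same sections, so $L$ is big and has the
same volume as $L_{B}$. Fix a smooth metric on $L$. Identify absolutely
continuous measures on $X$ and $X'$ by means of $\pi$, and put
\[
\mu_{0}:=\frac{|\sigma|^{2/b}}{\|s_{L}\|^{2}\circ f}.
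\]
Since $f^{*}L\leq\Delta$, this measure is bounded by a volume form on $X$, so
it is finite. Also $f_{*}\mu_{0}\ll dV$, because $f$ is a submersion on a
dense Zariski open set. A pluricanonical form $S=(g\circ f)\sigma^{k/b}$
corresponds to the section $s=g\,s_{L}^{k}$ of $kL$, and
$|S|^{2/k}=(\|s\|^{2/k}\circ f)\,\mu_{0}$. Applying this in each variable of
the determinant shows that $\mu^{(N)}$ is the Gibbs measure of
$(X',f,\mu_{0})$ with $\beta=1$.

By Theorem \ref{thm:ldp}, pushed forward under $\pi$, the laws of $\delta_{N}$
satisfy an LDP, and $\delta_{N}$ converges in probability to
\[
e^{\varphi\circ f}\mu_{0}=e^{\psi\circ f}|\sigma|^{2/b},\qquad
\psi:=\varphi-\log\|s_{L}\|^{2},
\]
where $MA(\varphi)=e^{\varphi}f_{*}\mu_{0}=e^{\psi}f_{*}|\sigma|^{2/b}$. Now
$\psi$ is an $L$-potential, hence a $\tau^{*}L_{B}$-potential. It descends to
an $L_{B}$-potential, since psh functions extend across analytic sets of
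codimension at least two. The two volumes agree and none of the measures
charges a proper subvariety, so $\psi$ solves \eqref{eq:stt}. Thus
$\psi=\psi_{B}$, and the limit is $\mu_{X}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curr}]
We argue as in \cite{be1}. The measure $\nu_{k}$ is the expectation of
$\delta_{N}$, so it converges weakly to the limit $\mu_{\infty}$ of
$\delta_{N}$. Fix a volume form $dV_{X}$ on $X$, put
$\theta:=dd^{c}\log dV_{X}$, and write $\nu_{k}=e^{\varphi_{k}}dV_{X}$. Then
$\varphi_{k}\in PSH(X,\theta)$, because an integral of functions with psh
logarithm has psh logarithm.

By compactness, every subsequence has a further subsequence along which
$\varphi_{k}-\sup\varphi_{k}$ converges in $L^{1}$ and almost everywhere.
Since $\nu_{k}$ has mass one, dominated convergence shows that
$\sup\varphi_{k}$ converges too, and that the limit $\varphi$ of $\varphi_{k}$
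satisfies $e^{\varphi}dV_{X}=\mu_{\infty}$. This determines $\varphi$. So the
whole sequence converges in $L^{1}$, and
$\omega_{k}\to dd^{c}\log\mu_{\infty}$.

If $X$ is of general type, this current is $\omega_{KE}$ by Section
\ref{sub:klt}. In general, \eqref{eq:muX} shows that it equals
$f_{B}^{*}dd^{c}\psi_{B}$ on a Zariski open set where $\sigma\neq0$. The same
proof applies to klt pairs of general type, with the measure $\mu_{0}$ of
Section \ref{sub:klt} in place of $dV_{X}$.
\end{proof}

\end{document}
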